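\documentclass[11pt]{amsart}
\usepackage[margin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Genericity of shadowing and limit shadowing]{On the genericity of the shadowing and limit shadowing properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which shadowing properties hold for a generic continuous self-map, and show that the answer depends on the topology of the space. The shadowing property is generic on every compact connected absolute neighborhood retract. The s-limit shadowing property is generic on every compact connected manifold, also among measure-preserving maps, and it is generic on a connected polyhedron if and only if the polyhedron has pure dimension. By contrast, a generic self-map of the Hilbert cube, of a Menger continuum, or of the Sierpi\'nski carpet has the shadowing property but not the limit shadowing property. On manifolds of dimension at least two, the restriction of a generic map to its non-wandering set fails to have the limit shadowing property. These results answer questions of Mazur and Oprocha, of Bobok, \v{C}in\v{c}, Oprocha and Troubetzkoy, and of Kawaguchi. We also construct a two-dimensional Peano continuum on which the shadowing property is not dense.
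\end{abstract}

\maketitle

\section{Introduction}

The shadowing property asks that pseudo orbits with small errors stay close to true orbits. The limit shadowing property \cite{ENP} asks that pseudo orbits whose errors tend to zero be asymptotic to true orbits, and the s-limit shadowing property \cite{LS} asks that one orbit do both. Kawaguchi \cite{K1} proved that the limit shadowing property implies the shadowing property on the non-wandering set. In the other direction, Good, Oprocha and Puljiz \cite{GOP} constructed a map which has the shadowing property but not the limit shadowing property. This paper is about how the three properties are related for typical maps.

The shadowing property is generic for homeomorphisms of closed manifolds \cite{GL, PP}. For continuous maps, it is known to be generic on manifolds admitting a suitable decomposition \cite{KMOP} and on various one-dimensional continua \cite{BMR, KMOK, Me}; see also \cite{MS}. Mazur and Oprocha \cite{MO} proved that the s-limit shadowing property is dense among continuous self-maps of a compact manifold, and they asked whether it is generic on the spaces where the shadowing property is generic. For homeomorphisms of closed smooth manifolds, it is not \cite{K2}. For continuous maps, Bobok, \v{C}in\v{c}, Oprocha and Troubetzkoy \cite{BCOT1} gave a positive answer on the circle, with or without preservation of the Lebesgue measure. Their proof is one-dimensional, and they left open the case of measure-preserving interval maps \cite[Question A]{BCOT2}.

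We begin with the definitions. Let $(X,d)$ be a compact metric space. We write $\C(X)$ for the space of continuous self-maps of $X$ with the uniform metric $\rho$, and $B_r(A)$ for the closed $r$-neighborhood of a point or a set $A$. Let $f\in\C(X)$. A sequence $(x_i)_{i\ge0}$ is a {\em $\delta$-pseudo orbit} of $f$ if $d(f(x_i),x_{i+1})\le\delta$ for all $i$, and a {\em limit pseudo orbit} if $d(f(x_i),x_{i+1})\to0$. A finite $\delta$-pseudo orbit is a {\em $\delta$-chain}, and a {\em $\delta$-cycle} if its two ends coincide. A point $z$ {\em $\epsilon$-shadows} $(x_i)_{i\ge0}$ if $d(f^i(z),x_i)\le\epsilon$ for all $i$, and {\em limit shadows} it if $d(f^i(z),x_i)\to0$. The map $f$ has
\begin{itemize}
\item the {\em shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed,
\item the {\em limit shadowing property} if all limit pseudo orbits are limit shadowed,
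\item the {\em s-limit shadowing property} if for each $\epsilon>0$ there is $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed, and those which are also limit pseudo orbits are $\epsilon$-shadowed and limit shadowed by a common point.
\end{itemize}
The last property implies the other two (see \cite{BGO, K2}). A property is {\em generic} in a complete metric space if it holds on a dense $G_\delta$ subset.

A {\em Peano continuum} is a connected, locally connected compact metric space with more than one point. The space $X$ is an {\em approximate polyhedron} if its identity map is a uniform limit of maps which factor through compact polyhedra (cf.\ \cite{Cl}). Every compact absolute neighborhood retract (ANR) is an approximate polyhedron, and so is every one-dimensional Peano continuum. Our first theorem extends the results on continuous maps quoted above to all such spaces, with no restriction on the dimension.

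\begin{thm}
If a Peano continuum $X$ is an approximate polyhedron, then the shadowing property is generic in $\C(X)$.
\end{thm}

Local connectedness alone is not enough. In Section 5, we give a two-dimensional Peano continuum on which the shadowing property is not even dense.

We now turn to the question of Mazur and Oprocha. By a {\em manifold}, we mean a compact connected topological manifold $M$ of positive dimension, possibly with boundary. A Borel probability measure $\mu$ on $M$ is {\em good} if it is non-atomic, has full support, and vanishes on $\partial M$. The surjections form a closed subset $\mathcal{S}(M)$ of $\C(M)$, and so do the maps preserving $\mu$, whose set is denoted by $\C(M,\mu)$.

\begin{thm}
For every manifold $M$ and every good measure $\mu$, the s-limit shadowing property is generic in each of $\C(M)$, $\mathcal{S}(M)$, and $\C(M,\mu)$.
\end{thm}

The case $M=[0,1]$ answers \cite[Question A]{BCOT2}. For polyhedra, there is an exact criterion. A polyhedron has {\em pure dimension} if all its maximal simplices have the same dimension.

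\begin{thm}
Let $X$ be a compact connected polyhedron of positive dimension. The s-limit shadowing property is generic in $\C(X)$ if and only if $X$ has pure dimension.
\end{thm}

Thus, a disk with an arc attached at one end already gives a negative answer to the general question. On many classical spaces, the failure is much stronger. We call $X$ {\em compressible} if its identity map is a uniform limit of maps with nowhere dense image.

\begin{ex}
\normalfont
The following spaces are compressible approximate polyhedra.
\begin{itemize}
\item[(1)] The Hilbert cube $[0,1]^{\mathbb{N}}$. Replace all but finitely many coordinates by $0$.
\item[(2)] Any one-dimensional Peano continuum with no open subset homeomorphic to $\mathbb{R}$, such as the Sierpi\'nski carpet, the Sierpi\'nski gasket, or a dendrite with a dense set of end points. Map the space to the one-dimensional nerve of a fine cover, and send the edges back onto small arcs, which are nowhere dense.
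\item[(3)] The $n$-dimensional Menger continuum, $n\ge1$. Push it into the union of the $n$-dimensional faces of the cubes at a late stage of its construction.
\end{itemize}
\end{ex}

\begin{thm}
If a Peano continuum $X$ is a compressible approximate polyhedron, then a generic $f\in\C(X)$ has the shadowing property but not the limit shadowing property.
\end{thm}

On these spaces, the phenomenon found in \cite{GOP} is therefore the typical one. By Keller's theorem (see \cite{vM}), an infinite-dimensional compact convex subset of a Banach space is homeomorphic to the Hilbert cube. Hence, we get the following corollary.

\begin{cor}
Let $K$ be a compact convex subset of a Banach space. A generic $f\in\C(K)$ has the shadowing property. It has the limit shadowing property if and only if $K$ is finite-dimensional.
\end{cor}

Our last result concerns the non-wandering set $\Omega(f)$. It is asked in \cite[Remark 1.2]{K1} whether the limit shadowing property of $f$ passes to $f|_{\Omega(f)}$, as it does for c-expansive maps and equicontinuous maps. It turns out that most maps are counterexamples.

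\begin{thm}
Let $M$ be a manifold with $\dim M\ge2$. For a generic $f\in\C(M)$, the map $f$ has the limit shadowing property, but $f|_{\Omega(f)}$ does not.
\end{thm}

\begin{rem}
\normalfont
Producing shadowing orbits from stable covering relations is the common method of \cite{BCOT1, KMOP, MO, PP}. We create these relations by modifying a map only near a finite set. The main point in Theorem 1.2 is that one need not be able to pass to a finer scale at every time. Infinitely many times suffice, and they can be secured by the position of the finite set. The correction of the measure by a homeomorphism follows \cite{BCOT1, GL}. The decreasing sequence of subshifts used for Theorems 1.4 and 1.5 is inspired by the example in \cite{GOP}.
\end{rem}

\begin{rem}
\normalfont
We do not know whether the limit shadowing property is generic on every polyhedron, nor whether Theorem 1.5 holds in dimension one.
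\end{rem}

The paper has five sections. Section 2 contains the basic perturbation and the proof of Theorem 1.1. Section 3 is devoted to Theorems 1.2 and 1.3, and Section 4 to Theorems 1.4 and 1.5. The two-dimensional example is given in Section 5.

\section{Proof of Theorem 1.1}

We shall use the following consequence of compactness several times.
\begin{itemize}
\item[(O)] If $h\in\C(X)$ and $A_0,A_1,\dots$ are non-empty compact sets with $h(A_i)\supset A_{i+1}$ for all $i$, then there is $z\in X$ with $h^i(z)\in A_i$ for all $i$.
\end{itemize}
Whenever sets $D_p$ are indexed by a finite set $P$, their union is denoted by $D$.

\begin{lem}
Let $X$ be a Peano continuum, let $P\subset X$ be finite, and let $\Gamma_p\subset X$, $p\in P$, be Peano continua. Suppose that $f\in\C(X)$ is constant near each $p\in P$, with $f(p)\in\Gamma_p$. For every small $r>0$, put $D_p=B_r(p)$. Then there is $g\in\C(X)$ such that $g=f$ outside $D$, $g(D_p)\subset\Gamma_p$, and every $h$ close enough to $g$ has the following property.
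\begin{itemize}
\item[(R)] For every sequence $(p_i)_{i\ge0}$ in $P$ with $p_{i+1}\in\Gamma_{p_i}$ for all $i$, there is $z\in X$ with $h^i(z)\in D_{p_i}$ for all $i$.
\end{itemize}
\end{lem}

\begin{proof}
Let $r$ be so small that the sets $D_p$ are disjoint, $f$ is constant on each of them, and ${\rm diam}\,\Gamma_p>2r$. By the Hahn--Mazurkiewicz theorem, there is a path $\gamma_p\colon[0,r]\to\Gamma_p$ with $\gamma_p([r/2,r])=\Gamma_p$ and $\gamma_p(r)=f(p)$. Put $g(x)=\gamma_p(d(x,p))$ for $x\in D_p$, and $g=f$ elsewhere.

We say that a continuum $C\subset D_p$ {\em crosses} $D_p$ if it meets both $B_{r/2}(p)$ and $\{x\colon d(x,p)=r\}$. By the boundary bumping theorem \cite[Chapter V]{N}, every continuum which meets $B_{r/2}(p)$ and has diameter greater than $2r$ contains a continuum crossing $D_p$. In particular, $X$ does.

If $C$ crosses $D_p$, then $g(C)=\Gamma_p$. Hence, for $h$ in a neighborhood of $g$ which does not depend on $C$, the continuum $h(C)$ has diameter greater than $2r$ and meets $B_{r/2}(q)$ for every $q\in P\cap\Gamma_p$. Given $(p_i)_{i\ge0}$ as in (R), we can thus choose inductively continua $C_i$ crossing $D_{p_i}$ with $C_{i+1}\subset h(C_i)$. Now apply (O).
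\end{proof}

An {\em $\eta$-cover} of $X$ is a pair $(\G,\lambda)$, where $\G$ is a finite family of Peano subcontinua of diameter less than $\eta$, $0<\lambda<\eta$, and every ball $B_\lambda(x)$ lies in a member of $\G$. Each point of a Peano continuum has arbitrarily small neighborhoods which are Peano continua (see \cite[Chapter VIII]{N}), so $\eta$-covers exist for every $\eta>0$. Given $f\in\C(X)$, a number $\theta\in(0,\lambda/4)$ is called {\em fine} if
\[
d(x,y)\le3\theta\quad\text{implies}\quad d(f(x),f(y))<\lambda/4.
\]
For $p\in X$, unless otherwise stated, $\Gamma_p$ denotes a chosen member of $\G$ containing $B_\lambda(f(p))$.

\begin{lem}
Let $X$ be as in Theorem 1.1. Let $f\in\C(X)$, let $(\G,\lambda)$ be an $\eta$-cover, let $P\subset X$ be finite, and let $\sigma>0$. Then there are disjoint compact sets $D_p\subset B_\sigma(p)$, $p\in P$, and a non-empty open set of maps $h$ which satisfy $\rho(f,h)<\eta$, property {\rm (R)}, and
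\begin{itemize}
\item[(A)] $d(h(x),f(x))\le\sigma$ for $x\notin D$, and $h(D_p)\subset B_\sigma(\Gamma_p)$ for $p\in P$.
\end{itemize}
In particular, {\rm (R)} applies to every $\lambda$-pseudo orbit of $f$ contained in $P$.
\end{lem}

\begin{proof}
Take maps $\alpha\colon X\to K$ and $\beta\colon K\to X$, where $K$ is a compact polyhedron and $\beta\circ\alpha$ is close to the identity. Points of $K$ have cone neighborhoods, so there is $c\in\C(K)$, arbitrarily close to the identity, which is constant near each point of $\alpha(P)$. The map $f_1=f\circ\beta\circ c\circ\alpha$ is constant near each $p\in P$, and we may assume that $\rho(f,f_1)<\min\{\sigma,\lambda\}$. Then $f_1(p)\in\Gamma_p$. Apply Lemma 2.1 to $f_1$, with $r<\sigma$ so small that $f(D_p)\subset\Gamma_p$. Any small neighborhood of the resulting map $g$ is as required.
\end{proof}

The next lemma codes the pseudo orbits of a map satisfying (A). It will also be used in Section 3.

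\begin{lem}
Let $f\in\C(X)$, let $(\G,\lambda)$ be an $\eta$-cover, and let $\theta$ be fine. Let $P$ be a finite set such that $\Gamma\subset B_\theta(P\cap\Gamma)$ for every $\Gamma\in\G$. Let $0<\sigma<\theta$ be such that $d(q,\Gamma)>3\sigma$ whenever $\Gamma\in\G$ and $q\in P\setminus\Gamma$. Suppose that $h$ satisfies {\rm (A)} for some disjoint sets $D_p\subset B_\sigma(p)$. Then, for every $\sigma$-pseudo orbit $(x_i)_{i\ge0}$ of $h$, there are $p_i\in P$ such that
\[
d(x_i,p_i)\le3\theta,\qquad p_{i+1}\in\Gamma_{p_i},\qquad d(x_{i+1},\Gamma_{p_i})\le2\sigma\qquad(i\ge0).
\]
\end{lem}

\begin{proof}
Call $p\in P$ {\em adapted} to $x$ if either $x\in D_p$, or $x\notin D$ and $d(x,p)\le3\theta$. In the second case, $f(x)\in\Gamma_p$. Hence, in both cases, (A) gives $d(h(x),\Gamma_p)\le\sigma$.

Choose $p_0$ adapted to $x_0$, and suppose that $p_i$ is adapted to $x_i$. Then $d(x_{i+1},\Gamma_{p_i})\le2\sigma$. If $x_{i+1}\in D_q$, then $d(q,\Gamma_{p_i})\le3\sigma$, so $q\in\Gamma_{p_i}$. If $x_{i+1}\notin D$, take $q\in P\cap\Gamma_{p_i}$ with $d(x_{i+1},q)\le2\sigma+\theta$. In both cases, $p_{i+1}=q$ is adapted to $x_{i+1}$, and the induction continues.
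\end{proof}

\begin{proof}[Proof of Theorem 1.1]
For $\epsilon>0$, let $\mathcal{A}_\epsilon$ be the set of maps for which there is $\delta>0$ such that all $\delta$-pseudo orbits are $\epsilon$-shadowed. Given $f\in\C(X)$ and $\eta>0$, choose $(\G,\lambda)$, $\theta$, $P$, and $\sigma$ as in Lemma 2.3, with $4\theta<\epsilon$. Let $h$ belong to the open set given by Lemma 2.2. By Lemma 2.3 and (R), every $\sigma$-pseudo orbit of $h$ is $(3\theta+\sigma)$-shadowed. Thus, the interior of $\mathcal{A}_\epsilon$ is dense. Every map in $\bigcap_{n\ge1}\mathcal{A}_{1/n}$ has the shadowing property.
\end{proof}

\section{Proof of Theorems 1.2 and 1.3}

We first reduce the s-limit shadowing property to conditions each of which involves only one scale. For $\epsilon>0$, consider the following property of $h\in\C(X)$.
\begin{itemize}
\item[$(\ast_\epsilon)$] There is $\delta>0$ such that for every $\delta$-pseudo orbit $(x_i)_{i\ge0}$ of $h$, there are non-empty compact sets $A_i\subset B_\epsilon(x_i)$ with $h(A_i)\supset A_{i+1}$ for all $i$, and $h(A_i)\supset B_\delta(x_{i+1})$ for infinitely many $i$.
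\end{itemize}

\begin{lem}
If $h$ satisfies $(\ast_\epsilon)$ for every $\epsilon>0$, then $h$ has the s-limit shadowing property.
\end{lem}

\begin{proof}
Given $\epsilon_1=\epsilon>0$, let $\delta_n$ correspond to $\epsilon_n$, and put $\epsilon_{n+1}=\min\{\delta_n,\epsilon_n/2\}$. By (O), every $\delta_1$-pseudo orbit $(x_i)_{i\ge0}$ is $\epsilon$-shadowed. Suppose that it is also a limit pseudo orbit. We define $0=t_1<t_2<\cdots$ so that $(x_i)_{i\ge t_n}$ is a $\delta_n$-pseudo orbit. Given $t_n$, let $A_i^n$, $i\ge t_n$, be the sets provided by $(\ast_{\epsilon_n})$ for this tail. Choose $t_{n+1}>t_n$ large enough for the next tail, and such that
\[
h(A^n_{t_{n+1}-1})\supset B_{\delta_n}(x_{t_{n+1}}).
\]
The last ball contains $A^{n+1}_{t_{n+1}}$. Hence, (O) applies to the sets $A_i=A_i^n$, $t_n\le i<t_{n+1}$. The resulting point both $\epsilon$-shadows and limit shadows $(x_i)_{i\ge0}$.
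\end{proof}

In the next proposition, either $X$ is an $n$-dimensional manifold and $S=\partial X$, or $X$ is a compact connected polyhedron of pure dimension $n\ge1$ and $S$ is the $(n-1)$-skeleton of a fixed triangulation. In both cases, $X\setminus S$ is open, dense, and locally homeomorphic to $\mathbb{R}^n$.

\begin{prop}
Suppose that no orbit of $f\in\C(X)$ is contained in $S$, and let $\epsilon,\eta>0$. Then there are a finite set $P$ and $\sigma\in(0,\eta)$ with the following property. For every neighborhood $U$ of $P$, there is $g\in\C(X)$ such that $g=f$ outside $U$, $\rho(f,g)<\eta$, and every $h$ with $\rho(g,h)<\sigma$ satisfies $(\ast_\epsilon)$.
\end{prop}

\begin{proof}
Using closed balls and half-balls in charts, or closed stars in a subdivision, take an $\eta$-cover $(\G,\lambda)$ whose members are absolute retracts and are the closures of their interiors. Let $\theta<\epsilon/4$ be fine. For $\Gamma\in\G$, the set
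\[
E_\Gamma=(\Gamma\setminus\Int\Gamma)\cup(\Gamma\cap S)
\]
is compact and nowhere dense. Hence, we can choose $P$ as in Lemma 2.3 and disjoint from all the sets $E_\Gamma$. By compactness and the assumption on $f$, there are $N\ge1$ and $0<a<\lambda/8$ such that
\begin{itemize}
\item[(1)] $d(P,E_\Gamma)>3a$ for every $\Gamma\in\G$,
\item[(2)] no $2a$-chain $(y_i)_{i=0}^N$ of $f$ is contained in $B_{2a}(S)$.
\end{itemize}
The compact set $K_\Gamma=\{y\in\Gamma\colon d(y,E_\Gamma)\ge a\}$ lies in $\Int\Gamma\setminus S$. Cover it by the interiors of finitely many closed $n$-balls in $\Int\Gamma\setminus S$, which we call the {\em balls of $\Gamma$}. Take $\sigma<a$ as in Lemma 2.3, and so small that the following hold for every $\Gamma\in\G$.
\begin{itemize}
\item[(3)] If $d(y,\Gamma)\le2\sigma$ and $d(y,E_\Gamma)\ge2a$, then $B_\sigma(y)\subset K_\Gamma$.
\item[(4)] If each ball of $\Gamma$ is mapped continuously into $X$, with points moved by at most $\sigma$, then the images still cover $K_\Gamma$.
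\end{itemize}
We can obtain (3) because $\{y\in\Gamma\colon d(y,E_\Gamma)\ge3a/2\}$ is a compact subset of $\Int K_\Gamma$, and (4) by the Brouwer fixed point theorem. So far, nothing depends on $U$.

Choose disjoint closed $n$-balls $D_p\subset U\cap B_\sigma(p)$, $p\in P$. Note that $f(D_p)\subset\Gamma_p$. In the interior of $D_p$, take disjoint closed $n$-balls, one for each ball of $\Gamma_p$, and let $g$ map them homeomorphically onto the balls of $\Gamma_p$. Put $g=f$ outside $\Int D$. Since $\Gamma_p$ is an absolute retract, $g$ extends continuously over $D_p$ with values in $\Gamma_p$. Then $\rho(f,g)<\eta$.

Let $\rho(g,h)<\sigma$. Then $h$ satisfies (A), and (4) gives
\[
h(D_p)\supset K_{\Gamma_p}\qquad(p\in P).
\]
Let $(x_i)_{i\ge0}$ be a $\sigma$-pseudo orbit of $h$, take $(p_i)_{i\ge0}$ from Lemma 2.3, and put $A_i=D_{p_i}\subset B_\epsilon(x_i)$. By (1) and (3), we have $A_{i+1}\subset K_{\Gamma_{p_i}}\subset h(A_i)$.

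Call an index $i$ {\em bad} if $d(x_{i+1},E_{\Gamma_{p_i}})<2a$. If $i$ is not bad, then (3) gives $h(A_i)\supset B_\sigma(x_{i+1})$. It remains to show that infinitely many indices are not bad. Suppose that all large indices are bad. By (1), we then have $x_i\notin D$ for all large $i$, and so $d(f(x_i),x_{i+1})\le2\sigma$. For such $i$, take $y\in E_{\Gamma_{p_i}}$ with $d(x_{i+1},y)<2a$. Since
\[
d(y,f(p_i))<2a+2\sigma+\lambda/4<\lambda,
\]
the point $y$ lies in $\Int\Gamma_{p_i}$, and therefore in $S$. Thus, a tail of $(x_i)_{i\ge0}$ is a $2a$-pseudo orbit of $f$ in $B_{2a}(S)$, contrary to (2). Hence, $(\ast_\epsilon)$ holds with $\delta=\sigma$.
\end{proof}

To treat surjections and measure-preserving maps, we recall three classical facts about an $n$-dimensional manifold $M$ with a good measure $\mu$. For the first, see \cite[Chapter V]{B}. The other two are due to Oxtoby and Ulam, combined with a theorem of Brown; see \cite[Chapter 9 and Appendix 2]{AP}.
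\begin{itemize}
\item[(F1)] For every $\eta>0$, there is $\eta'\in(0,\eta)$ such that if $f\in\C(M)$, $A\subset M$ is closed, and a continuous map $u\colon A\to M$ is $\eta'$-close to $f|_A$, then $u$ extends to $g\in\C(M)$ with $\rho(f,g)<\eta$.
\item[(F2)] Suppose that two finite Borel measures on a closed box in $\mathbb{R}^n$ have the same total mass, are non-atomic, have full support, and vanish on the boundary. Then one is carried to the other by a homeomorphism of the box which fixes the boundary pointwise.
\item[(F3)] There is a continuous surjection $\Phi\colon[0,1]^n\to M$ which carries the Lebesgue measure to $\mu$, embeds the open cube, and sends the open cube and its boundary to disjoint sets.
\end{itemize}

\begin{lem}
Let $\mathcal{F}$ be $\C(M)$, $\mathcal{S}(M)$, or $\C(M,\mu)$. For every $f\in\mathcal{F}$ and $\sigma>0$, there is $\tau>0$ such that $\rho(g,\mathcal{F})<5\sigma$ for all $g\in\C(M)$ with $\mu(\{g\ne f\})<\tau$.
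\end{lem}

\begin{proof}
There is nothing to prove for $\C(M)$. For the other two spaces, we proceed in three steps.

{\em Step 1.} Cover $M$ by finitely many closed $n$-balls $\Gamma$ of diameter less than $\sigma$. Suppose that the image of $g$ meets the interior of each of them. Choose disjoint closed $n$-balls $D_\Gamma\subset g^{-1}(\Int\Gamma)\setminus\partial M$, and redefine $g$ inside $D_\Gamma$ so that it maps $D_\Gamma$ onto $\Gamma$. This gives a surjection which is $\sigma$-close to $g$ and differs from $g$ on a set of arbitrarily small measure. The assumption on $g$ holds if $\tau<\min_\Gamma\mu(f^{-1}(\Int\Gamma))$. This proves the lemma for $\mathcal{S}(M)$.

{\em Step 2.} We find a closed nowhere dense set $E\subset M$ and a weak$^*$ open neighborhood $\mathcal{N}$ of $\mu$ with the following property. If $\nu\in\mathcal{N}$ is a non-atomic probability measure with full support and $\nu(E)=0$, then $\varphi_*\nu=\mu$ for a homeomorphism $\varphi$ with $\rho(\varphi,{\rm id})<3\sigma$.

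Divide $[0,1]^n$ into equal cubes whose images under $\Phi$ have diameter less than $\sigma$, and take a spanning tree of the graph in which cubes are joined when they share an $(n-1)$-dimensional face. For each edge of the tree, take a small box which lies in the interior of the union of the two cubes and is cut into two halves by their common face. Choose these boxes to be disjoint. Let $E$ be the image under $\Phi$ of the boundaries of all the cubes and boxes. Then $\mu(E)=0$.

A measure $\nu$ as above lifts to $[0,1]^n$. If $\mathcal{N}$ is small, the mass which the lift gives to each cube and each half-box is close to its volume. The excess masses of the cubes add up to zero, so they can be canceled by transfers along the edges of the tree, and each transfer is smaller than the mass of any half-box. We realize the transfers by multiplying the lift by a positive constant on each half-box. The new measure $\nu'$ gives each box its former mass and each cube its volume. Apply (F2) in each box to carry the lift to $\nu'$, and then in each cube to carry $\nu'$ to the Lebesgue measure. The composition fixes the boundary of $[0,1]^n$ and descends to the required $\varphi$.

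{\em Step 3.} We show that the maps $g$ for which $g_*\mu$ is non-atomic and vanishes on $E$ are dense in $\mathcal{S}(M)$. For $\beta>0$, the condition that $E$ and all points have $g_*\mu$-measure less than $\beta$ is open. By the Baire theorem, it suffices to show that it is dense.

Let $g\in\mathcal{S}(M)$. By (F3), there are finitely many disjoint compact sets of arbitrarily small diameter, each of measure less than $\beta/4$, whose union has measure greater than $1-\beta/4$. By (F1), a map close to $g$ sends these sets to distinct points outside $E$. By Step 1 with a smaller cover, a further small change on a set of measure less than $\beta/4$ makes it surjective. The resulting map satisfies the condition.

Now let $f\in\C(M,\mu)$, let $\tau$ be small, and let $\mu(\{g\ne f\})<\tau$. Step 1 gives a surjection $g_1$ with $\rho(g,g_1)<\sigma$ and $\mu(\{g_1\ne f\})<\tau$, so that $(g_1)_*\mu\in\mathcal{N}$. Step 3 gives a surjection $g_2$ with $\rho(g_1,g_2)<\sigma$ such that Step 2 applies to $\nu=(g_2)_*\mu$. Here $\nu$ has full support because $g_2$ is surjective. Then $\varphi\circ g_2$ preserves $\mu$, and $\rho(g,\varphi\circ g_2)<5\sigma$.
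\end{proof}

\begin{proof}[Proof of Theorem 1.2]
Let $\mathcal{F}$ be one of the three spaces. We first check that the maps $f$ with $f(\partial M)\cap\partial M=\emptyset$ are dense in $\mathcal{F}$. A collar of $\partial M$ gives a homotopy $H_t\in\C(M)$, $0\le t\le1$, arbitrarily close to the identity, with $H_0={\rm id}$ and $H_1(M)\cap\partial M=\emptyset$. Given $f\in\mathcal{F}$, put $g(x)=H_{\chi(x)}(f(x))$, where $\chi\colon M\to[0,1]$ is continuous and equal to $1$ on $\partial M$. The distance from $g(\partial M)$ to $\partial M$ has a positive lower bound independent of $\chi$. By Lemma 3.2, $\rho(g,\mathcal{F})$ tends to $0$ with the measure of the support of $\chi$. The density follows.

Now fix $\epsilon,\eta>0$ and $f\in\mathcal{F}$ with $f(\partial M)\cap\partial M=\emptyset$. Take $P$ and $\sigma$ from Proposition 3.1. If $\mu(U)$ is small enough, Lemma 3.2 gives $g'\in\mathcal{F}$ with $\rho(g,g')<\sigma$, where $g$ is the map associated with $U$. Then $\rho(f,g')<2\eta$, and all maps near $g'$ satisfy $(\ast_\epsilon)$. Thus, $(\ast_\epsilon)$ holds on an open dense subset of $\mathcal{F}$. Intersecting these sets over $\epsilon=1,1/2,1/3,\dots$ and applying Lemma 3.1, we obtain the theorem.
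\end{proof}

For polyhedra, we need a general position lemma.

\begin{lem}
Let $X$ be a compact polyhedron of pure dimension $n\ge1$, with $(n-1)$-skeleton $S$. The maps which have no orbit contained in $S$ are dense in $\C(X)$.
\end{lem}

\begin{proof}
Take a fine subdivision, and let $X^k$ be its $k$-skeleton, with $X^{-1}=\emptyset$. Form a complex $\hat X$ by attaching to each simplex $s$ a cone $v_s*s$ with a new vertex $v_s$. Let $\pi\colon\hat X\to X$ be the identity on $X$ and affine on each cone, with $\pi(v_s)$ the barycenter of an $n$-simplex containing $s$. Then $\pi(\hat X\setminus X)\cap S=\emptyset$. Put
\[
Q_s=(v_s*\partial s)\cup\bigcup_{t}\,(v_t*t),
\]
where $t$ runs over the non-empty proper faces of $s$. For a vertex $s$, this means $Q_s=\{v_s\}$. Each $Q_s$ is contractible, and $Q_t\subset Q_s$ when $t$ is a face of $s$. By induction on the skeleta, there is a continuous map $j\colon X\to\hat X$ with $j(s)\subset Q_s$ for every $s$. The map $\pi\circ j$ is close to the identity, and $\pi(j(X^k))\cap S\subset X^{k-1}$.

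Given $f\in\C(X)$, simplicial approximation gives a map $\phi$ close to $f$ with $\phi(X^k)\subset X^k$ for all $k$. Then $g=\pi\circ j\circ\phi$ is close to $f$, and $g(X^k)\cap S\subset X^{k-1}$ for all $k\ge0$. Hence, no orbit of $g$ stays in $S$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
If $X$ has pure dimension, then by Lemma 3.3 and Proposition 3.1, each $(\ast_\epsilon)$ holds on an open dense set. The conclusion follows from Lemma 3.1.

Suppose instead that $X$ has a maximal simplex $A$ of dimension $k<n=\dim X$. Fix $a\in A$ and $\epsilon>0$ with $B_\epsilon(a)\subset A$. Let $\Delta$ be an open $n$-simplex, and let $\U$ be the non-empty open set of maps with image in $\Delta$. It suffices to show that for each $\delta>0$, all $h$ in an open dense subset of $\U$ admit disjoint compact sets $T$ and $D$ such that
\begin{itemize}
\item[(1)] $A\subset T$ and $h(T)\subset T$,
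\item[(2)] some $\delta$-pseudo orbit of $h$ starts at $a$ and is eventually a true orbit in $D$.
\end{itemize}
Indeed, a point which $\epsilon$-shadows this limit pseudo orbit lies in $T$, so it cannot limit shadow it.

Let $Y\supset A$ be the $k$-skeleton of a fine subdivision. By simplicial approximation, preceded by a map near the identity which sends a neighborhood of $Y$ into $Y$, a given element of $\U$ is close to a map $f\in\U$ which sends a neighborhood of $Y$ into $Y$. Take an $\eta$-cover $(\G,\lambda)$ with arbitrarily small $\eta<\delta/4$. Let $z\in\Delta$ be an accumulation point of the $f$-orbit of $a$. There is a $\lambda/2$-cycle of $f$ in $\Delta$ starting at $z$. Since $Y$ is nowhere dense in $\Delta$, a small displacement turns it into a $\lambda$-cycle outside $Y$ starting within $\eta$ of $z$. Let $P$ be the set of its points.

Take a compact neighborhood $T$ of $Y$ with $T\cap P=\emptyset$ and $f(T)\subset Y$. Apply Lemma 2.2 with $\sigma<\eta$ so small that $B_\sigma(P)\cap T=\emptyset$ and $B_\sigma(Y)\subset T$. Every resulting map $h$ satisfies (1) by (A). By (R), it has an orbit in $D$ starting within $2\eta$ of $z$. Following the $f$-orbit of $a$ until it comes within $\eta$ of $z$, and then switching to this orbit, we obtain (2).
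\end{proof}

\section{Proof of Theorems 1.4 and 1.5}

We prove the two theorems together. In this section, $X$ is either
\begin{itemize}
\item[(I)] a Peano continuum which is a compressible approximate polyhedron, or
\item[(II)] a manifold of dimension at least two.
\end{itemize}
The first lemma places a copy of a given invariant set in a region to which orbits never return once they have left it.

\begin{lem}
Let $f\in\C(X)$, let $Z$ be a non-empty compact set with $f(Z)\subset Z$, and let $\eta>0$. There are compact sets $W$, $D$, and $T$ with
\[
D\subset B_\eta(Z)\cap\Int W,\qquad T\subset W\setminus D,
\]
and a non-empty open set $\V\subset B_\eta(f)$ such that for every $h\in\V$,
\begin{itemize}
\item[(1)] each $f$-orbit in $Z$ is $\eta$-shadowed by an $h$-orbit contained in $D$,
\item[(2)] $h(W)\subset\Int W$ and $h(W\setminus D)\subset T$.
\end{itemize}
In case {\rm (I)}, we can take $W=X$.
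\end{lem}

\begin{proof}
{\em Case} (I). Take an $\eta/2$-cover $(\G,\lambda)$ and a fine $\theta$. By compressibility, there is $f_1$ with $\rho(f,f_1)<\lambda/4$ whose image $Y$ is nowhere dense. Choose a finite set $P\subset B_\theta(Z)\setminus Y$ with $Z\subset B_\theta(P)$. Apply Lemma 2.2 to $f_1$ with $\sigma<\min\{\theta,d(P,Y)/2\}$, and put $T=B_\sigma(Y)$ and $W=X$. Then (2) follows from (A). For $z\in Z$, choose $p_i\in P$ within $\theta$ of $f^i(z)$. This is a $\lambda$-pseudo orbit of $f_1$, so (1) follows from (R).

{\em Case} (II). Take $\eta'$ from (F1), an $\eta'/2$-cover $(\G,\lambda)$, and a fine $\theta$. Let $Q$ be a finite set with $X=B_{\lambda/4}(Q)$. Join any two points of $Q$ at distance at most $\lambda$ by an arc in a member of $\G$, and let $Y$ be the union of $Q$ and these arcs. Since $\dim Y\le1$, it is nowhere dense. Choose $P$ as in case (I).

For $p\in P$, take $q_p\in Q$ within $\lambda/4$ of $f(p)$. In a member of $\G$ containing $B_\lambda(f(p))$, join $q_p$ by an arc to each point of the non-empty set $P\cap B_\lambda(f(p))$. In this proof, $\Gamma_p$ denotes the union of these arcs, which is a Peano continuum. The compact set
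\[
Y'=Y\cup P\cup\bigcup_{p\in P}\Gamma_p
\]
is one-dimensional. Hence, it is covered by finitely many open subsets $U$ of $X$, of diameter less than $\theta$, no three of which have a common point. We may assume that each $U$ contains at most one point of $P$, and that each $p\in P$ has a neighborhood meeting only one $U$. Let $W$ be a compact neighborhood of $Y'$ contained in their union.

A partition of unity maps $W$ to the nerve of this cover, which is a graph. Send the vertex $U$ to a point of $Q$ within $\lambda/4$ of some point of $f(U)$, choosing $q_p$ if $p\in U$. Adjacent vertices go to points at distance at most $\lambda$, so each edge can be sent to one of the arcs of $Y$ or to a point. We obtain a map $W\to Y$ which is $\eta'$-close to $f|_W$ and equal to $q_p$ near each $p\in P$. By (F1), it extends to $f_1\in\C(X)$ with $\rho(f,f_1)<\eta$.

Apply Lemma 2.1 to $f_1$ with $r<\theta$ so small that $D\subset\Int W\setminus Y$. The resulting map $g$ satisfies
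\[
\rho(f,g)<\eta,\qquad g(W)\subset Y'\subset\Int W,\qquad g(W\setminus D)\subset Y.
\]
Let $T\subset W\setminus D$ be a compact neighborhood of $Y$. Then (2) holds for all $h$ near $g$. For $z\in Z$, points $p_i\in P$ within $\theta$ of $f^i(z)$ satisfy $p_{i+1}\in\Gamma_{p_i}$, so (1) again follows from (R).
\end{proof}

The next lemma provides a horseshoe from which the construction starts. We write $\mathbb{N}_0=\{0,1,2,\dots\}$.

\begin{lem}
For every non-empty open set $\U\subset\C(X)$, there are a non-empty open set $\V\subset\U$, an integer $k\ge1$, and disjoint compact sets $A,A'\subset X$ with the following property. For all $h\in\V$ and $J\subset k\mathbb{N}_0$, there is $z\in X$ with $h^i(z)\in A$ for $i\in J$, and $h^i(z)\in A'$ for $i\notin J$.
\end{lem}

\begin{proof}
Take $B_\eta(f)\subset\U$ and an $\eta$-cover $(\G,\lambda)$. By compactness, $f$ has a $\lambda/2$-cycle. Since $X$ has no isolated point, we can displace it to obtain distinct points $p_*,p_0,\dots,p_{k-1}$ such that $(p,p_1,\dots,p_{k-1},p')$ is a $\lambda$-chain of $f$ for all $p,p'\in\{p_*,p_0\}$. Apply Lemma 2.2 to these points, and put $A=D_{p_*}$ and $A'=D_{p_0}\cup\dots\cup D_{p_{k-1}}$.
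\end{proof}

Recall that a point is {\em chain recurrent} if it lies on a $\delta$-cycle for every $\delta>0$.

\begin{prop}
A generic $h\in\C(X)$ has a limit pseudo orbit which is limit shadowed by no point in case {\rm (I)}, and by no chain recurrent point in case {\rm (II)}.
\end{prop}

\begin{proof}
We use the Banach--Mazur game, in which two players alternately choose non-empty open sets
\[
\U_1\supset\V_1\supset\U_2\supset\V_2\supset\cdots
\]
in $\C(X)$. A property is generic if the second player has a strategy ensuring that it holds for all elements of $\bigcap_n\V_n$ \cite[Theorem 8.33]{Ke}.

Given $\U_1$, take $\V_1$, $k$, $A$, and $A'$ from Lemma 4.2. Put $D_1=A\cup A'$ and $e=d(A,A')/10$. The {\em itinerary} of an orbit in $B_e(D_1)$ is the set of times at which it lies in $B_e(A)$. Let $\Sigma_n$ be the family of subsets of $k\mathbb{N}_0$ in which distinct elements differ by at least $nk$. We shall choose compact sets $D_n\subset B_e(D_1)$ such that
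\begin{itemize}
\item[$(H_n)$] for every $h\in\V_n$, each $J\in\Sigma_n$ is the itinerary of an $h$-orbit in $D_n$.
\end{itemize}
This holds for $n=1$.

Let $n\ge2$, and let $\U_n\subset\V_{n-1}$ be given. Fix $f_n\in\U_n$. Regard the elements of $\Sigma_n$ as sequences of $0$'s and $1$'s. Concatenating their initial blocks with long blocks of $0$'s in between, we get $J_n\in\Sigma_n$ in which each of these initial blocks occurs infinitely often. By $(H_{n-1})$, some $f_n$-orbit in $D_{n-1}$ has itinerary $J_n$. Its $\omega$-limit set $Z_n\subset D_{n-1}$ has the following properties.
\begin{itemize}
\item[(1)] Each $J\in\Sigma_n$ is the itinerary of an $f_n$-orbit in $Z_n$.
\item[(2)] Any two visits of an $f_n$-orbit in $Z_n$ to $B_e(A)$ are at least $nk$ steps apart.
\item[(3)] For every $\delta>0$, any point of $Z_n$ is joined to any other by a $\delta$-chain of $f_n$ in $Z_n$.
\end{itemize}
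The last property holds for every $\omega$-limit set \cite{HSZ}.

Suppose that positive numbers $c_2,\dots,c_{n-1}$ have been chosen. Take $\eta_n>0$ with $B_{\eta_n}(f_n)\subset\U_n$ and
\[
\eta_n\le2^{-n}\min\{e,c_2,\dots,c_{n-1}\}.
\]
By (2) and uniform continuity, we may also require the following.
\begin{itemize}
\item[(4)] If $\rho(h,f_n)\le\eta_n$ and $x\in B_{\eta_n}(Z_n)$, then $x$ and $h^{(n-1)k}(x)$ do not both lie in $B_{2e}(A)$.
\end{itemize}
Apply Lemma 4.1 to $f_n$, $Z_n$, and $\eta_n$, obtaining $\V_n$, $W_n$, $D_n$, and $T_n$. Choose $c_n>0$ with
\[
B_{c_n}(D_n)\subset W_n\setminus T_n.
\]
Since $D_n\subset B_{\eta_n}(D_{n-1})$ at every stage, we have $D_n\subset B_e(D_1)$. Property $(H_n)$ follows from (1) and Lemma 4.1 (1). This completes the description of the strategy. The bound on the numbers $\eta_j$ also gives
\begin{itemize}
\item[(5)] $Z_j\subset B_{c_n/2}(D_n)$ for all $j>n\ge2$.
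\end{itemize}

Let $h\in\bigcap_n\V_n$. For $n\ge2$, choose $a_n\in Z_n$ whose $f_n$-orbit has itinerary $\{0,nk\}$. Note that $a_{n+1}\in D_n\subset B_{\eta_n}(Z_n)$. By (3), the orbit segment $(f_n^i(a_n))_{i=0}^{nk}$ extends to a longer $\eta_n$-chain of $f_n$ in $Z_n$ which ends within $\eta_n$ of $a_{n+1}$. Replacing its last point by $a_{n+1}$, we get a $3\eta_n$-chain of $h$. The concatenation of these chains is a limit pseudo orbit $(x_i)_{i\ge0}$ of $h$. Let $t_n$ be the time at which the chain starting at $a_n$ begins.

Suppose that $y$ limit shadows $(x_i)_{i\ge0}$, and in case (II) suppose also that $y$ is chain recurrent. Fix $n\ge3$ so large that $d(h^i(y),x_i)\le e$ for all $i\ge t_{n-1}$. By (5),
\begin{equation*}
h^i(y)\in W_n\setminus T_n\quad\text{for all large }i.\tag{a}
\end{equation*}
The whole orbit of $y$ lies in $W_n$. In case (I), this is because $W_n=X$. In case (II), there are $\delta$-chains from each $h^i(y)$ back to $y$ for every $\delta>0$. Since $h(W_n)\subset\Int W_n$, such chains cannot leave $W_n$ when $\delta$ is small, so $y\in W_n$ by (a).

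Put $y'=h^{t_{n-1}}(y)$. Both $y'$ and $h^{(n-1)k}(y')$ lie in $B_{2e}(A)$, so $y'\notin D_n$ by (4). Hence, $h(y')\in T_n$. As $T_n\subset W_n\setminus D_n$, all later iterates also lie in $T_n$. This contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem 1.4]
Combine Theorem 1.1 with case (I) of Proposition 4.1.
\end{proof}

\begin{proof}[Proof of Theorem 1.5]
By Theorem 1.2, a generic $f\in\C(M)$ has the limit shadowing property, and so $\Omega(f)$ is the set of chain recurrent points \cite[Theorem 1.1]{K1}. Let $(x_i)_{i\ge0}$ be the limit pseudo orbit given by case (II) of Proposition 4.1. Every limit pseudo orbit approaches the chain recurrent set \cite[Lemma 3.3]{K1}. Hence, there are $x'_i\in\Omega(f)$ with $d(x_i,x'_i)\to0$. Then $(x'_i)_{i\ge0}$ is a limit pseudo orbit of $f|_{\Omega(f)}$, and no point of $\Omega(f)$ limit shadows it.
\end{proof}

\section{Example: a complement to Theorem 1.1}

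Theorem 1.1 applies to every one-dimensional Peano continuum. Here we construct a two-dimensional Peano continuum $X$ whose identity map is an isolated point of $\C(X)$. The identity map of a Peano continuum has neither the shadowing property nor the limit shadowing property \cite[Theorem 1.2]{K1}, so neither property is dense in $\C(X)$.

\begin{ex}
\normalfont
Let $C_1,C_2,\dots$ be the peripheral circles of a Sierpi\'nski carpet in the sphere $S^2$. For each $k\ge1$, wrap $C_k$ onto a wedge $R_k$ of two circles $\alpha_k,\beta_k$ according to the word
\[
(\alpha_k\beta_k\alpha_k^{-1}\beta_k^{-1})^{2^k}.
\]
Let $X$ be the resulting quotient of the carpet. Since ${\rm diam}\,C_k\to0$, the decomposition is upper semicontinuous, and so $X$ is a Peano continuum. Every non-empty open subset of $X$ contains some $R_k$.

We first compute the integral \v{C}ech cohomology of $X$. Let $X_k$ be obtained from $X$ by collapsing each $R_j$ with $j>k$ to a point. Then $X$ is the inverse limit of the spaces $X_k$. By Moore's theorem on decompositions of the sphere, $X_0$ is a sphere, and $X_k$ is a sphere with $k$ holes whose boundary circles are wrapped onto $R_1,\dots,R_k$. Thus, $X_k$ is homotopy equivalent to a wedge of $2k$ circles with one $2$-cell attached along the product of the first $k$ words. Passing to the limit, we see that the restrictions to the sets $R_j$ identify $V=\check{H}^1(X)$ with $\bigoplus_{j\ge1}V_j$, where $V_j=H^1(R_j)=\mathbb{Z}a_j\oplus\mathbb{Z}b_j$. Moreover, $\check{H}^2(X)=\mathbb{Z}u$, where $u$ is the pullback of a generator under $\pi\colon X\to X_0$. In particular, $\dim X=2$. The cup product is given by $v\smile w=\omega(v,w)u$, where $\omega$ is an alternating form for which distinct summands $V_j$ are orthogonal and
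\[
\omega(a_j,b_j)=\pm2^j.
\]

Let $g\in\C(X)$ be so close to the identity that $\pi(g(x))$ and $\pi(x)$ are never antipodal. Then $\pi\circ g$ is homotopic to $\pi$, so $g^*u=u$, and $g^*\colon V\to V$ preserves $\omega$. Fix $k\ge1$, and put
\[
N=\{v\in V\colon\omega(v,w)\in2^{k+1}\mathbb{Z}\text{ for all }w\in V\}.
\]
The quotient
\[
G=V/N=\bigoplus_{j\le k}V_j/2^{k+1-j}V_j
\]
is finite. Since $g^*$ preserves $\omega$, we have $(g^*)^{-1}(N)\subset N$. The index of $(g^*)^{-1}(N)$ in $V$ is at most $|G|$, so equality holds, and $g^*$ induces an automorphism of $G$.

The class of $a_k$ in $G$ has order two and does not lie in $2G$. The same is therefore true of the class of $g^*a_k$. In the summands with $j<k$, however, every element of order two lies in $2G$. Hence, the $V_k$-component of $g^*a_k$ is non-zero, that is, $g^*a_k$ restricts non-trivially to $R_k$.

On the other hand, $a_k$ is pulled back from the space obtained by collapsing each $R_j$ with $j\ne k$ to a point. In that space, the complement of $R_k$ is an open disk. If $g(R_k)$ were disjoint from $R_k$, the restriction of $g^*a_k$ to $R_k$ would thus vanish. We conclude that
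\[
g(R_k)\cap R_k\ne\emptyset\quad\text{for every }k\ge1.
\]
It follows that $g(U)\cap U\ne\emptyset$ for every non-empty open set $U\subset X$, and so $g$ is the identity map.
\end{ex}

\end{document}
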